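\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hex}{Hex}
\DeclareMathOperator{\inte}{int}
\newcommand{\bH}{\mathbb H}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}

\title{Hyperbolic 3-manifolds with a cusp of volume less than 3.1559}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabai, Haraway, Meyerhoff, Thurston and Yarmola showed that the hyperbolic 3-manifolds with a maximal cusp of volume at most $2.62$ are Dehn fillings of 16 manifolds. For every $V<3.1559$ we give an explicit finite set of ancestors for the manifolds with a maximal cusp of volume at most $V$. The set is specified by a bound on the number of tetrahedra and is not enumerated. The range passes Agol's threshold $\pi$, and by an example of Crawford it cannot be extended to $3.16$. We also prove that a maximal cusp of volume $V<\pi$ forces the total volume to be at most $\pi\log\frac{e\pi}{2(\pi-V)}$.
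\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hyperbolic Complexity Conjecture predicts that geometrically small hyperbolic 3-manifolds are Dehn fillings of combinatorially simple ones. We study the case in which all that is known to be small is one cusp. Two questions arise: how small must the cusp be to force a finite set of ancestors, and how complicated are those ancestors? Throughout, 3-manifolds are orientable and cusps have rank two. Hyperbolic manifolds are complete, but may have infinite volume.

Let $Y=\bH^3/\Gamma$ have a \emph{maximal horocusp} $\kappa$, that is, a horoball neighborhood of a cusp which has embedded interior and touches itself. Choose a horoball $H$ covering $\kappa$, with stabilizer $P\cong\bZ^2$, and an element $g\in\Gamma$ such that $gH$ is tangent to $H$. Following Agol \cite{Agol}, we call $\fB=\langle P,g\rangle$ a \emph{bicuspid group}. It is a quotient of $\fF=P*\bZ$, and it is \emph{free bicuspid} if $\fF\to\fB$ is injective. An \emph{ancestral set} for a class of manifolds is a set whose Dehn fillings, the empty filling included, contain the class.

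Gabai, Haraway, Meyerhoff, Thurston and Yarmola \cite[Theorem 1.1]{GHMTY} proved that 16 census manifolds form an ancestral set for the class $\vol(\kappa)\le 2.62$. Their proof finds short relations in $\fB$ by a computer search over more than $10^9$ boxes of parameters. For larger cusps the best result is that of Agol \cite[Lemma 3.1, Theorem 3.2]{Agol}. He showed that free bicuspid groups have $\vol(\kappa)\ge\pi$, and deduced by compactness that $\vol(Y)$ is bounded when $\vol(\kappa)\le V<\pi$. A finite ancestral set then exists by the theory of J{\o}rgensen and Thurston. Agol described a search that would in principle compute the bound, but his argument gives no value for it.

Our main result is explicit and holds beyond $\pi$. Put
\[
V_0=3.1559 .
\]

\begin{theorem}\label{thm:main}
For $0<V<V_0$, let $\mathcal A(V)$ be the finite set of cusped finite-volume hyperbolic 3-manifolds that have an ideal triangulation with at most
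\[
\frac{300}{(V_0-V)^2}
\]
tetrahedra. Every complete hyperbolic 3-manifold with a maximal horocusp of volume at most $V$ is a Dehn filling of a member of $\mathcal A(V)$.
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item[(i)] The range is nearly the largest possible. A manifold of infinite volume is not a filling of one of finite volume. Agol \cite[\S3]{Agol} gave such a manifold with $\vol(\kappa)=3.238\ldots$, and Crawford \cite{Crawford} found one with $\vol(\kappa)\approx3.159$. So the theorem fails at $V=3.16$ for every finite set of finite-volume ancestors. These examples are not used in the proofs.
\item[(ii)] The theorem falls short of a classification by name. For $V\le 2.62$ the list in \cite{GHMTY} is far more precise: it needs seven tetrahedra, where our bound allows about a thousand. We have not shown that their 16 manifolds suffice for any specific larger $V$.
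\item[(iii)] The proof uses no computer search. The only delicate numerical step is the elementary integral in Appendix \ref{app:hex}.
\end{enumerate}
\end{remarks}

For the volume of $Y$ the same method loses very little.

\begin{theorem}\label{thm:volume}
Let $Y$ be a complete hyperbolic 3-manifold with a maximal horocusp of volume $V$. If $V<\pi$, then
\[
\vol(Y)\le \pi\log\frac{e\pi}{2(\pi-V)} .
\]
If $V<V_0$ and $E=3.7/(V_0-V)$, then $\vol(Y)\le 2\pi+\pi\log E+2E\max(V-\pi,0)$.
\end{theorem}

Table \ref{table:vol} gives some values. The Whitehead link complement has $V=2$ and volume $3.66\ldots$, and there the bound is too large by less than 14 percent.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\vol(\kappa)\le$ & $2$ & $2.62$ & $2\sqrt2$ & $3$ & $3.1$ & $3.15$\\\hline
$\vol(Y)\le$ & $4.15$ & $6.61$ & $8.21$ & $10.71$ & $14.56$ & $37.1$\\\hline
\end{tabular}
\medskip
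\caption{Volume bounds from Theorem \ref{thm:volume}.}\label{table:vol}
\end{table}

Agol \cite[\S3]{Agol} asked for better bounds on the infimum $R$ of the cusp volumes of free bicuspid groups. His lower bound and Crawford's example leave the interval from $\pi$ to about $3.159$. We remove about four fifths of it, though we do not determine $R$.

\begin{corollary}\label{cor:free}
The maximal horocusp of a free bicuspid group has volume at least $3.1559$.
\end{corollary}

By \cite[\S1]{GHMTY}, $\fB=\Gamma$ when $\vol(\kappa)\le2.62$. That paper also reports experimental examples of index two with $\vol(\kappa)=2\sqrt2$.

\begin{corollary}\label{cor:index}
If $\vol(\kappa)\le 2.99$, then every bicuspid group of $\kappa$ has index at most two in $\Gamma$.
\end{corollary}

Here is the plan of the proof. Let $N_s$ be the $s$-neighborhood of $\kappa$ in $Y$, and call $s$ \emph{free} if $P$ and $g$ satisfy no relation in $\pi_1(N_s)$. In Section \ref{sec:lines} we show that for free $s$, the inflated horoballs met by any geodesic segment form a forest. A forest has more vertices than edges. On averaging over all segments, the vertices contribute $\vol(\kappa)$ and the edges contribute $\pi$ to leading order. This bounds $s$ when $\vol(\kappa)<\pi$. Counting isolated vertices as well, by means of Fejes T\'oth's moment theorem, raises $\pi$ to $V_0$. In Section \ref{sec:ancestor} we show that once $s$ is not free, a piece of $N_s$ is an ancestor of $Y$. Section \ref{sec:main} bounds the complexity of that piece, and Section \ref{sec:app} proves the remaining statements.

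Several ingredients come from earlier work. Inflating the cusp and subtracting the overlaps is a technique of Gabai, Meyerhoff and Milley \cite{GMM09}. Non-elementary embeddings and the dual handle structures are from \cite{GMM09,GMM11}. The principle that a relation leaves only elementary regions in its complement, and so bounds the volume, is Agol's \cite[Lemma 5.3]{Agol}, building on Cooper \cite{Cooper}. Shalen \cite{Shalen} obtained explicit volume bounds from small Margulis numbers. Agol's constant $\pi$ came from the paradoxical decompositions of Culler and Shalen \cite{CS}, and he suggested that a more direct proof should exist. The forest count is such a proof, in the spirit of the mass transport arguments of percolation theory.

\section{Necklaces along geodesics}\label{sec:lines}

\subsection{Inflating the cusp}

From now on $V=\vol(\kappa)$. We use coordinates $(z,y)\in\bC\times(0,\infty)$ on $\bH^3$, with $H=\{y\ge1\}$. Then $P$ is a lattice of translations, and $\bC/P$ has area $2V$.

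Let $X$ be the graph whose vertices are the horoballs in $\Gamma H$ and whose edges are the $\Gamma$-translates of $\{H,gH\}$. An element of $\Gamma$ that preserves an edge fixes a point of tangency, so it is trivial. Hence the neighbors of $H$ are the horoballs $pg^{\pm1}H$ with $p\in P$, and these are all distinct. They have Euclidean diameter $1$, and their centers form a set $\mathcal C\subset\bC$ consisting of two $P$-orbits. As in \cite{GHMTY}, we call an embedded cycle in $X$ a \emph{necklace}.

For a horoball $B$ and $s\ge0$, let $B^s$ be its closed $s$-neighborhood. Put
\[
\widetilde N_s=\bigcup_{B\in\Gamma H}B^s,\qquad N_s=\widetilde N_s/\Gamma .
\]
The union is locally finite. Fix a base point $o\in\inte H$. There is a homomorphism $\rho_s\colon\fF\to\pi_1(N_s)$ that sends $P$ to the fundamental group of the cusp, and sends the generator of $\bZ$ to the projection of a path from $o$ to $go$ in $H\cup gH$. We denote this generator by $g$ as well. Composing $\rho_s$ with $\pi_1(N_s)\to\Gamma$ gives the natural map $\fF\to\fB$.

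\begin{definition}
A number $s>0$ is \emph{free} if $\rho_s$ is injective.
\end{definition}

If $s$ is free, so is every smaller positive number.

Given $s$ and a compact geodesic segment $\sigma\subset\bH^3$, define a finite subgraph $X_\sigma\subset X$. Its vertices are the $B$ for which $B^s$ meets $\sigma$. Its edges are the edges $\{A,B\}$ of $X$ for which $A^s\cap B^s$ meets $\sigma$.

\begin{lemma}\label{lem:forest}
If $s$ is free, then every $X_\sigma$ is a forest.
\end{lemma}

\begin{proof}
Suppose that $B_1,\dots,B_k$ is a necklace in $X_\sigma$, with indices taken modulo $k$. Translate it so that $B_1=H$. We can write $B_{i+1}=p_1g^{\epsilon_1}\cdots p_ig^{\epsilon_i}H$ with $p_j\in P$ and $\epsilon_j=\pm1$. Choose $p_{k+1}\in P$ so that
\[
\omega=p_1g^{\epsilon_1}\cdots p_kg^{\epsilon_k}p_{k+1}
\]
is trivial in $\Gamma$. The necklace does not backtrack, so no two letters $g^{\pm1}$ cancel, and $\omega\ne1$ in $\fF$.

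The class $\rho_s(\omega)$ is the projection of a loop that runs through the $B_i$ in order, passing from one to the next at their point of tangency. Choose $x_i\in\sigma\cap B_i^s\cap B_{i+1}^s$, and slide the $i$th point of tangency to $x_i$ inside $B_i^s\cap B_{i+1}^s$. Horoballs are convex, so the loop is freely homotopic in $\widetilde N_s$ to the geodesic polygon $x_1\cdots x_k$. This polygon lies in one component of $\sigma\cap\widetilde N_s$, which is an interval or a point. Hence $\rho_s(\omega)=1$, a contradiction.
\end{proof}

\subsection{Averaging over segments}

We recall the Crofton formula \cite{Santalo}. Let $M$ be a complete hyperbolic 3-manifold, and normalize the Liouville measure $d\xi$ on $T^1M$ so that it projects to volume. Fix $L\ge0$, and let $\sigma_\xi\colon[0,L]\to M$ be the geodesic with initial vector $\xi$. Let $U\subset M$ be a closed region with piecewise smooth boundary.

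For a Borel set $\mathcal E$ of inward unit vectors along $\partial U$, let $|\mathcal E|$ be four times the flux of the geodesic flow through $\mathcal E$. The positive part of the cosine has mean $1/4$ on the sphere, so the set of all inward vectors has measure $\area(\partial U)$. Invariance of $d\xi$ under the flow gives
\begin{equation}\label{eq:flux}
\int_{T^1M}\#\{\tau\in(0,L]:\dot\sigma_\xi(\tau)\in\mathcal E\}\,d\xi=\frac L4\,|\mathcal E| .
\end{equation}
For almost every $\xi$, each component of $\sigma_\xi^{-1}(U)$ begins either at $0$ or at an inward crossing of $\partial U$. Hence
\begin{equation}\label{eq:crofton}
\int_{T^1M}\#\pi_0\bigl(\sigma_\xi^{-1}(U)\bigr)\,d\xi=\vol(U)+\frac L4\area(\partial U).
\end{equation}

For $\xi\in T^1Y$, let $X_\xi$ be the graph $X_\sigma$ of a lift $\sigma$ of $\sigma_\xi$. Define
\[
F(s)=(V-\pi)e^{2s}+\pi(1+2s).
\]

\begin{lemma}\label{lem:average}
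For all $s>0$ and $L\ge0$, we have $\displaystyle\int_{T^1Y}\chi(X_\xi)\,d\xi=F(s)+\frac L4F'(s)$.
\end{lemma}

\begin{proof}
The vertices of $X$ form one orbit with stabilizer $P$, and a segment meets $H^s$ in a connected set. So the integral of the number of vertices unfolds to \eqref{eq:crofton} for $U=H^s/P\subset\bH^3/P$. This region has volume $Ve^{2s}$ and boundary area $2Ve^{2s}$.

The edges form one free orbit. So the integral of the number of edges unfolds to \eqref{eq:crofton} for the convex lens $U=H^s\cap(gH)^s\subset\bH^3$. The ball $(gH)^s$ has Euclidean diameter $e^s$, and cuts the plane $y=e^{-s}$ in a disc of Euclidean area $\pi(1-e^{-2s})$. By symmetry, the boundary of the lens has area $2\pi(e^{2s}-1)$. Integrating in $s$ shows that its volume is $\pi(e^{2s}-1-2s)$. Subtracting the edges from the vertices gives the formula.
\end{proof}

\begin{proposition}\label{prop:growth}
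If $s$ is free, then
\[
\vol(N_s)+\tfrac12\area(\partial N_s)\le 2\pi(1+s)+2(V-\pi)e^{2s}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:forest}, $\chi(X_\sigma)$ is the number of components of $X_\sigma$. The intervals $\sigma\cap B^s$, with $B$ in one component, have connected union. As the component varies, these unions cover $\sigma\cap\widetilde N_s$. Hence $\chi(X_\sigma)\ge\#\pi_0(\sigma\cap\widetilde N_s)$. Integrate with $L=2$, using \eqref{eq:crofton} for $U=N_s$ and Lemma \ref{lem:average}.
\end{proof}

\subsection{Isolated horoballs}

Proposition \ref{prop:growth} already bounds the free radii when $V<\pi$. To go further we use the fact that unit discs do not tile the plane.

Let $\Hex(V)$ be a regular hexagon of area $V$ centered at $0$, and let $\bD$ be the unit disc. Write $u_+=\max(u,0)$, and put
\[
I(V)=\int_{\Hex(V)}\bigl(1-|z|^{-4}\bigr)_+\,dz ,
\]
where $dz$ denotes Euclidean area. The next lemma is proved in Appendix \ref{app:hex}.

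\begin{lemma}\label{lem:hex}
If $0<V\le V_0$, then $\area(\Hex(V)\setminus\bD)<\frac18$ and $\pi+I(V)-V>0.926\,(V_0-V)$.
\end{lemma}

Fejes T\'oth's moment theorem \cite{FT,Gruber} concerns a nondecreasing function $f$, a convex polygon $\Omega$ with at most six sides, and a set $S$ of $n$ points. It states that
\[
\int_\Omega f(d(z,S))\,dz\ge n\int_{\Hex(\area(\Omega)/n)}f(|z|)\,dz .
\]
Apply it to a $k\times k$ block of fundamental parallelograms of $P$ and the $2k^2$ points of $\mathcal C$ in the block, and let $k\to\infty$. For bounded nondecreasing $f$ we obtain
\begin{equation}\label{eq:moment}
\int_{\bC/P}f(d(z,\mathcal C))\,dz\ge 2\int_{\Hex(V)}f(|z|)\,dz .
\end{equation}

\begin{proposition}\label{prop:radius}
If $V<V_0$ and $s$ is free, then $e^{2s}<3.67/(V_0-V)$.
\end{proposition}

\begin{proof}
Put $t=e^{-2s}$. Almost every oriented geodesic that enters $H^s$ is a semicircle from $m-h$ to $m+h$, where $|h|=qe^{-s}$ and $q\ge1$. Modulo $P$, the measure $|\cdot|$ of \eqref{eq:flux} on these geodesics is
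\begin{equation}\label{eq:measure}
\frac{dm}{t}\cdot\frac{2\,dq}{q^3}\cdot\frac{d\arg h}{2\pi}.
\end{equation}
Indeed, the measure is invariant under translations and rotations of $\bC$. Also, the geodesics that reach height $qe^{-s}$ have total measure $2V/(tq^2)$, the area of the horospherical torus at that height.

Let $\mathcal E$ be the set of these geodesics that miss $B^s$ for every neighbor $B$ of $H$. We estimate $|\mathcal E|$. If $B$ has center $c$, then the map $z\mapsto1/(z-c)$ carries $B^s$ to $H^s$. It carries our geodesic to a semicircle of radius $|h|/|(m-c)^2-h^2|$. So the geodesic misses $B^s$ when $|(m-c)^2-h^2|>q$. With $x=d(m,\mathcal C)$, it therefore belongs to $\mathcal E$ when
\[
q+tq^2<x^2 .
\]
Let $q_x$ be the positive root of $q+tq^2=x^2$. Then $q_x\le x^2$, and for $x\ge1$ we have
\[
q_x^{-2}=x^{-4}(1+tq_x)^2=x^{-4}(1+tq_x+tx^2)\le x^{-4}+2t .
\]
By \eqref{eq:measure}, the proportion of geodesics with midpoint $m$ that lie in $\mathcal E$ is thus at least $f(x)=(1-x^{-4}-2t)_+$. This function is bounded and nondecreasing, and it vanishes for $x\le1$. By \eqref{eq:moment} and Lemma \ref{lem:hex},
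\begin{equation}\label{eq:lower}
t\,|\mathcal E|\ge 2\int_{\Hex(V)}f(|z|)\,dz\ge 2I(V)-4t\area(\Hex(V)\setminus\bD)\ge 2I(V)-\frac t2 .
\end{equation}

If a segment $\sigma$ enters $\gamma H^s$ along a geodesic of $\gamma\mathcal E$, then $\gamma H$ is an isolated vertex of $X_\sigma$. The Euler characteristic of a forest is at least its number of isolated vertices. Unfolding to $\bH^3/P$ as before, and using \eqref{eq:flux} and Lemma \ref{lem:average}, we get
\[
\frac L4|\mathcal E|\le F(s)+\frac L4F'(s)\qquad\text{for all }L .
\]
Letting $L\to\infty$ gives $t|\mathcal E|\le tF'(s)=2V-2\pi+2\pi t$. Together with \eqref{eq:lower} and Lemma \ref{lem:hex}, this yields
\[
\bigl(\pi+\tfrac14\bigr)t\ge\pi+I(V)-V>0.926\,(V_0-V).
\]
Finally, $(\pi+\frac14)/0.926<3.67$.
\end{proof}

\section{From a relation to an ancestor}\label{sec:ancestor}

Call a connected subset of $Y$ \emph{elementary} if its fundamental group has abelian image in $\Gamma$. Let $c(N)$ be the Matveev complexity of a compact 3-manifold $N$, the least number of vertices in a simple spine. We use the following facts. For (a), (b) and (c), and for the prime decomposition, JSJ decomposition and hyperbolization theorems, see \cite{AFW}.

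\begin{enumerate}
\item[(a)] Let $N$ be compact and irreducible, with nonempty boundary and infinite fundamental group. By Scott's core theorem, every nontrivial finitely generated $G\le\pi_1(N)$ is the fundamental group of a compact aspherical 3-manifold with nonempty boundary. So $G$ has a finite 2-dimensional classifying complex, and $\chi(G)$ is a nonpositive integer.
\item[(b)] A finitely generated nonabelian subgroup of a torsion-free Kleinian group of infinite covolume has $\chi<0$. Otherwise its core would be bounded by tori that cut off cusps, and the covolume would be finite.
\item[(c)] Every embedded torus $T\subset Y$ bounds a region $E_T$ that is a cusp, is a solid torus, or lies in a ball. In each case $\pi_1(E_T)$ and $\pi_1(T)$ have the same abelian image in $\Gamma$.
\item[(d)] Complexity is additive under connected sum, is unchanged by removing a ball, and does not increase on cutting along an incompressible surface. For a cusped hyperbolic manifold of finite volume, it is the least number of tetrahedra in an ideal triangulation. See \cite{Matveev} and \cite[\S1]{Martelli}.
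\item[(e)] If $Y$ has finite volume and $W\subset Y$ is a compact, connected, non-elementary submanifold bounded by tori, then $Y$ is a Dehn filling of $W$. See \cite[Proposition 1.7]{GMM11} and \cite[\S5.1 and Appendix C]{GHMTY}.
\end{enumerate}

\subsection{Euler characteristic}

The next lemma plays the role of the Jaco--Shalen theorem in \cite{Agol}. Its proof uses the basic properties of $L^2$-Betti numbers \cite{Luck}.

\begin{lemma}\label{lem:chi}
Let $N$ be as in {\rm(a)}, and let $\rho\colon\fF\to\pi_1(N)$ be injective on $P$ but not injective. Then $G=\rho(\fF)$ has $\chi(G)=0$.
\end{lemma}

\begin{proof}
Consider the graph with vertex set $G/P$ and edge set $G$, in which $\gamma$ joins $\gamma P$ to $\gamma\rho(g)P$. It is the quotient of the Bass--Serre tree of $\fF$ by the nontrivial group $\ker\rho$, which acts freely. So it contains an embedded circuit, and this circuit gives a nonzero 1-chain $\zeta\in\bZ G$.

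Build a classifying complex for $G$ from $T^2\vee S^1$ by attaching cells of dimension at least two, the first of them along the relation read from the circuit. In the universal cover, the preimage of $T^2$ is a union of planes with stabilizers isomorphic to $\bZ^2$, so it is $L^2$-acyclic. Relative to this preimage there are no 0-cells, there is one free orbit of 1-cells, and $\zeta$ is a boundary. A nonzero closed invariant subspace of $\ell^2(G)$ has positive von Neumann dimension. Hence $b_1^{(2)}(G)<1$. By (a),
\[
0\le-\chi(G)=b_1^{(2)}(G)-b_2^{(2)}(G)<1,
\]
and $\chi(G)$ is an integer.
\end{proof}

\subsection{The non-elementary piece}

\begin{proposition}\label{prop:ancestor}
Let $N\subset Y$ be a compact connected submanifold. Suppose that the natural map $\fF\to\Gamma$ factors through a homomorphism $\rho\colon\fF\to\pi_1(N)$ that is not injective. Then
\begin{enumerate}
\item $Y$ has finite volume;
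\item every component of $Y\setminus N$ is elementary;
\item $Y$ is a Dehn filling of a finite-volume hyperbolic manifold $W$ with $c(W)\le c(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: removing spheres.} Take a system of spheres giving the prime decomposition of $N$, together with the spheres in $\partial N$. Each bounds a ball in $Y$. Since $N$ is non-elementary, it lies in none of these balls. The union of $N$ with the balls is an irreducible prime factor of $N$, so by (d) its complexity is at most $c(N)$. A component of $Y\setminus N$ either lies in one of the balls or misses this union. We may therefore assume that $N$ is irreducible. Put $G=\rho(\fF)$. Then $\chi(G)=0$ by Lemma \ref{lem:chi}, and the image $\fB$ of $G$ in $\Gamma$ is nonabelian.

\emph{Step 2: choosing $W$.} Consider the regions $E_T$ of (c), where $T$ runs over the JSJ tori of $N$. By van Kampen's theorem, the complement of each $E_T$ carries all of $\Gamma$, so it cannot lie in another such region. Hence any two of the regions are nested or disjoint. Let $E_1,\dots,E_k$ be the maximal ones, and put
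\[
W=N\setminus\bigcup_i\inte E_i,\qquad M_i=N\cap E_i .
\]
Then $W$ is a single JSJ piece, so $c(W)\le c(N)$ by (d). Each $M_i$ is elementary. By (c) and van Kampen's theorem, $\pi_1(W)$ has the same image in $\Gamma$ as $\pi_1(N)$. Thus $W$ is non-elementary.

\emph{Step 3: $\partial W$ consists of tori.} Suppose not. Then $W$ has a boundary component of genus at least two, so it is atoroidal and not Seifert fibered. By Thurston's hyperbolization theorem, $\pi_1(W)$ is a torsion-free Kleinian group of infinite covolume in which the boundary tori are cusps.

Let $G$ act on the Bass--Serre tree of the splitting $N=W\cup M_1\cup\dots\cup M_k$. It fixes no vertex of type $M_i$, because $\fB$ is nonabelian. It fixes no vertex of type $W$, by (b). So the minimal $G$-invariant subtree $\mathcal T$ has an edge, has no leaves, and has finite quotient.

The edge stabilizers of $\mathcal T$ in $G$ are subgroups of $\bZ^2$, so the vertex stabilizers are finitely generated. If an edge stabilizer were trivial, then $G$, which is not cyclic, would be a nontrivial free product. By (a) this would give $\chi(G)\le-1$. So the edge stabilizers are nontrivial and have $\chi=0$. Consequently
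\[
0=\chi(G)=\sum_{v\in\mathcal T/G}\chi(G_v),
\]
and (a) forces every term to vanish.

Now let $v\in\mathcal T$ be a vertex of type $W$. At least two edges of $\mathcal T$ meet $v$. Their stabilizers are nontrivial, and they lie in parabolic subgroups of a conjugate of $\pi_1(W)$ that have different fixed points. So $G_v$ is nonabelian, and $\chi(G_v)<0$ by (b). This is a contradiction.

\emph{Step 4: conclusion.} For each component $T$ of $\partial W$, the region $E_T$ lies on the side away from $W$, since $W$ is non-elementary. So $Y$ is the union of $W$ and these regions. This proves (2). It also shows that every end of $Y$ is a cusp, which proves (1). By (e), $Y$ is a Dehn filling of $W$. Fillings of Seifert fibered spaces are Seifert fibered or reducible, so $W$ is not Seifert fibered. It is therefore atoroidal, and hence hyperbolic of finite volume.
\end{proof}

\section{An ancestral set}\label{sec:main}

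\subsection{The complexity of the inflated cusp}

Assign each point of $\bH^3$ to the horoballs of $\Gamma H$ at least signed distance from it. This gives the Voronoi decomposition, a locally finite $\Gamma$-invariant decomposition into convex polyhedra. The polyhedron of $H$ is the Ford polyhedron $D$, which is the region above a $P$-invariant family of hemispheres. Note that $\widetilde N_s\cap D=H^s\cap D$.

Call $s>0$ \emph{generic} if it is not the minimum of the distance to $H$ on any face, edge or vertex of $D$. The non-generic values form a discrete set. Let $\overline N_s$ be $N_s$ with the open horocusp $\{y>2\}/P$ removed.

\begin{lemma}\label{lem:complexity}
For generic $s$, the set $\overline N_s$ is a compact 3-manifold, and $c(\overline N_s)\le4\sqrt3\,Ve^{4s}$.
\end{lemma}

\begin{proof}
Each Voronoi face that meets $\widetilde N_s$ does so in a compact convex disc, and each edge does so in a compact arc. These sets have trivial stabilizers. Thicken the vertices in $N_s$ to 3-handles, the arcs to 2-handles, and the discs to 1-handles. What remains of $\overline N_s$ is a copy of $(D\cap\{e^{-s}\le y\le2\})/P\cong T^2\times[0,1]$. This is a handle decomposition of $\overline N_s$ based on $T^2\times[0,1]$. The 2-handle of an edge runs once over the 1-handle of each adjacent face.

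Omitting the 3-handles does not change the complexity. Take the outer boundary surface of the union of $T^2\times[0,1]$ with the 1-handles. Add the cocores of the 1-handles and the cores of the 2-handles. The result is a simple spine, whose vertices are the crossings of attaching circles with belt circles. So $c(\overline N_s)$ is at most the number of $\Gamma$-orbits of pairs consisting of a Voronoi edge that meets $\widetilde N_s$ and an adjacent face. Faces and polyhedra alternate around an edge. This number therefore equals the number $\ell$ of $P$-orbits of edges of $D$ that meet $H^s$.

Let $n$ be the number of $P$-orbits of faces of $D$ that meet $H^s$. By convexity, two faces share at most one edge. So these faces and edges are dual to a $P$-invariant planar graph with no loops or multiple edges. Euler's formula on $\bC/P$ gives $\ell\le3n$.

Each of these faces separates $H$ from a horoball at distance at most $2s$ from $H$. Such a horoball has Euclidean diameter at least $e^{-2s}$. Horoballs of diameters $d$ and $d'$ with disjoint interiors have centers at least $\sqrt{dd'}$ apart, so the centers in question are at least $e^{-2s}$ apart. The density bound for disc packings gives $n\cdot\frac{\sqrt3}{2}e^{-4s}\le2V$. Hence $\ell\le4\sqrt3\,Ve^{4s}$.
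\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The sets $\mathcal A(V)$ increase with $V$, so we may take $V=\vol(\kappa)$. Choose a generic $s$ with
\[
\frac{3.67}{V_0-V}\le e^{2s}\le\frac{3.7}{V_0-V}.
\]
Then $s>0$, and $s$ is not free by Proposition \ref{prop:radius}. So Proposition \ref{prop:ancestor} applies to $\overline N_s$. It shows that $Y$ is a Dehn filling of a finite-volume hyperbolic manifold $W$ with $c(W)\le c(\overline N_s)$. By Lemma \ref{lem:complexity},
\[
c(W)\le\frac{4\sqrt3\cdot3.1559\cdot3.7^2}{(V_0-V)^2}<\frac{300}{(V_0-V)^2}.
\]
By (d), $W$ belongs to $\mathcal A(V)$.\qed

\section{Applications}\label{sec:app}

\subsection{Bounds on volume}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $r$ be the supremum of the free radii, with $r=0$ if there are none. By Proposition \ref{prop:radius}, $e^{2r}\le E$. Put
\[
\Phi(s)=\vol(N_s)+\tfrac12\area(\partial N_s),\qquad
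\Theta(s)=2\pi(1+s)+2(V-\pi)e^{2s}.
\]
Then $\Phi(s)\le\Theta(s)$ for $0<s<r$ by Proposition \ref{prop:growth}, and $\Phi(0)=\Theta(0)=2V$.

Let $s>r$ be generic. By Proposition \ref{prop:ancestor}, $Y$ has finite volume and each component $U$ of $Y\setminus N_s$ is elementary. We claim that $2\vol(U)\le\area(\partial U)$; this is \cite[Lemma 5.2]{Agol}. The image of $\pi_1(U)$ fixes a point at infinity. The unit vector field pointing away from that point has divergence $2$ and descends to $U$. Truncate any cusps in $U$ by tori of small area and apply the divergence theorem. This proves the claim, and summing over $U$ gives $\vol(Y)\le\Phi(s)$.

The horizontal slices of $D/P$ shrink as the height decreases. So $e^{-2s}\area(\partial N_s)$ is nonincreasing in $s$, and by integration so is $e^{-2s}\vol(N_s)$. Thus, whenever $0\le s'<r$ or $s'=r=0$,
\[
\vol(Y)\le\Phi(s)\le e^{2(s-s')}\Phi(s')\le e^{2(s-s')}\Theta(s').
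\]
Letting $s$ and $s'$ tend to $r$, we obtain $\vol(Y)\le\Theta(r)$.

The second bound of the theorem now follows from $e^{2r}\le E$. If $V<\pi$, then $\Theta$ takes its maximum over the real line where $e^{2s}=\pi/(2(\pi-V))$. The maximum is $\pi+\pi\log\frac{\pi}{2(\pi-V)}$, which is the first bound.
\end{proof}

\subsection{Bicuspid groups}

\begin{proof}[Proof of Corollary \ref{cor:free}]
If $\fF\to\Gamma$ is injective, then every $s>0$ is free. By Proposition \ref{prop:radius}, this is impossible when $V<V_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
By the result of \cite{GHMTY} quoted in the introduction, we may assume that $2.62\le V\le2.99$. The cover $\bH^3/\fB$ also has a maximal horocusp of volume $V$, so Theorem \ref{thm:volume} applies to it. Horoball packing \cite{Meyerhoff} gives $\vol(Y)\ge1.1719\,V$. An index of three or more would therefore imply
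\[
3.5157\,V\le\pi\log\frac{e\pi}{2(\pi-V)} .
\]
This fails at $V=2.62$, where the two sides are $9.21\ldots$ and $6.60\ldots$. It fails at $V=2.99$, where they are $10.51\ldots$ and $10.48\ldots$. The right side is convex in $V$, so it fails on the whole interval.
\end{proof}

\appendix

\section{The hexagon integral}\label{app:hex}

\begin{proof}[Proof of Lemma \ref{lem:hex}]
Let $\varrho(\theta)$ be the radial function of $\Hex(V)$. In polar coordinates,
\[
I(V)=\frac12\int_0^{2\pi}\Psi\bigl(\varrho(\theta)^2\bigr)\,d\theta,\qquad
\Psi(u)=\begin{cases}0,&u\le1,\\ u+u^{-1}-2,&u\ge1.\end{cases}
\]
The function $\Psi$ is convex and $C^1$, and $\varrho^2$ is proportional to $V$. So $I$ is convex and $C^1$.

At $V=V_0$ the inradius $a$ satisfies $a^2=V_0/(2\sqrt3)$, and $\varrho(\theta)=a/\cos\theta$ for $0\le\theta\le\pi/6$. On this interval, $\varrho\ge1$ exactly when $\theta\ge\theta_0=\arccos a$. Put $b=a\sqrt{1-a^2}$ and
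\begin{align*}
J_0&=\int_{\theta_0}^{\pi/6}d\theta=\frac\pi6-\theta_0,\\
J_+&=\int_{\theta_0}^{\pi/6}\varrho^2\,d\theta=\frac{V_0}{6}-b,\\
J_-&=\int_{\theta_0}^{\pi/6}\varrho^{-2}\,d\theta=\frac1{a^2}\Bigl(\frac{J_0}{2}+\frac{\sqrt3}{8}-\frac b2\Bigr).
\end{align*}
The following values are each correct to within $10^{-6}$:
\[
\begin{array}{lll}
a^2\approx0.9110299,\quad & b\approx0.2847007,\quad & \theta_0\approx0.3028887,\\
J_0\approx0.2207101, & J_+\approx0.2412827, & J_-\approx0.2025302.
\end{array}
\]
By the twelvefold symmetry of the hexagon,
\begin{align*}
\area(\Hex(V_0)\setminus\bD)&=6(J_+-J_0)<0.124,\\
I(V_0)&=6(J_++J_--2J_0)>0.01433>V_0-\pi,\\
I'(V_0)&=6(J_+-J_-)/V_0<0.074 .
\end{align*}
The first line gives the first claim, since $\Hex(V)\subset\Hex(V_0)$ when the hexagons are parallel. By convexity,
\[
\pi+I(V)-V\ge\pi+I(V_0)-0.074\,(V_0-V)-V>0.926\,(V_0-V).\qedhere
\]
\end{proof}

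\end{document}
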